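\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Cauchy Integrals, Menger Curvature and a Law of the Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\mu$ be a finite positive measure with compact support in the complex plane. For $x\in\mathbb C$ and $\e>0$, its truncated Cauchy integral and its truncated curvature at $x$ are
\begin{align*}
\cC_\e\mu(x)&=\int_{|y-x|>\e}\frac{d\mu(y)}{x-y},\\
c^2_\e(x)&=\int_{|y-x|>\e}\int_{|z-x|>\e}c(x,y,z)^2\,d\mu(z)\,d\mu(y).
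\end{align*}
The Menger curvature $c(x,y,z)$ is the inverse of the radius of the circle through $x,y,z$. It is zero if the points are collinear or two of them coincide. We write $c^2(x)=\lim_{\e\to0}c_\e^2(x)$.

Suppose for a moment that $\mu$ is length measure on a bounded Borel set $E$ of finite length. If $E$ is rectifiable, Mattila and Melnikov \cite{MM} showed that $\cC_\e\mu(x)$ converges at almost every point. If $E$ is purely unrectifiable, then $c^2(x)=\infty$ almost everywhere by the theorem of David and L\'eger \cite{L}. In this case Tolsa \cite{T1}, after earlier work of Mattila \cite{Mat}, proved that $\cC_\e\mu(x)$ is unbounded almost everywhere. See \cite{T2} for general measures. These results give no rate of divergence. There is a precise estimate in the mean, due to Melnikov and Verdera \cite{Me,MeV}: if $\mu(B(x,r))\le r$ for all discs, then
\begin{equation}\label{MV}
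\int|\cC_\e\mu|^2\,d\mu=\frac16\int c_\e^2\,d\mu+O(\mu(\mathbb C)).
\end{equation}

We consider the problem of finding how fast, and in which directions, the Cauchy integral diverges at almost every point. The closest earlier work is that of Cuf\'i, Donaire, Mattila and Verdera \cite{CDMV}. They attached a martingale to the Cauchy integral on the standard Cantor sets, and used the symmetries of these sets to find many points of convergence. To our knowledge, the pointwise rate has not been determined for general unrectifiable sets. We show that it is the same function of the curvature for all of them, constant included. Put
$$
\Theta_\e(x)=\sup_{r\ge\e}\frac{\mu(B(x,r))}{r},\qquad
\theta^*(x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{r}.
$$

\begin{theor}\label{t1}
Let $\mu$ be a finite positive measure with compact support in $\mathbb C$. At $\mu$-almost every point $x$ where $c^2(x)=\infty$ and
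\begin{equation}\label{kol}
\Theta_\e(x)^2=o\left(\frac{c_\e^2(x)}{\ln\ln c_\e^2(x)}\right),\qquad\e\to0,
\end{equation}
one has
$$
\limsup_{\e\to0}\frac{|\cC_\e\mu(x)|}{\sqrt{c_\e^2(x)\ln\ln c_\e^2(x)}}=\frac1{\sqrt6}.
$$
Moreover, the limit points of $\cC_\e\mu(x)/\sqrt{c_\e^2(x)\ln\ln c_\e^2(x)}$ form the closed disc of center $0$ and radius $1/\sqrt6$.
\end{theor}

Condition \eqref{kol} is the analogue of Kolmogorov's condition for sums of independent variables. It holds whenever $c^2(x)=\infty$ and $\theta^*(x)<\infty$. So the theorem applies at almost every point of every bounded purely unrectifiable set of finite length. No doubling, lower density or self-similarity is assumed.

For general measures the density has to play a role. A continuous singular measure on a line has zero curvature, and yet its Cauchy integral is unbounded almost everywhere \cite{JP,T2}. The following upper bound requires no condition on the density.

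\begin{theor}\label{t2}
Let $\mu$ be as in Theorem \ref{t1} and let $\Lambda_\e=\ln\ln(c_\e^2+\Theta_\e)$. At $\mu$-almost every point $x$ where $c_\e^2(x)+\Theta_\e(x)\to\infty$, one has
$$
\limsup_{\e\to0}\frac{|\cC_\e\mu(x)|}{\sqrt{c_\e^2(x)\Lambda_\e(x)}+\Theta_\e(x)\Lambda_\e(x)}\le C,
$$
where $C$ is an absolute constant.
\end{theor}

The Cauchy integral also shares the recurrence of planar Brownian motion.

\begin{theor}\label{t3}
Let $\mu$ be as in Theorem \ref{t1}. There is an absolute constant $C$ such that, at $\mu$-almost every point $x$ where $c^2(x)=\infty$ and $\theta^*(x)<\infty$,
$$
\liminf_{\e\to0}|\cC_\e\mu(x)-w|\le C\theta^*(x)\qquad\text{for every }w\in\mathbb C.
$$
\end{theor}

Thus, on a purely unrectifiable set of finite length, $\cC_\e\mu(x)$ is unbounded but does not tend to infinity, for almost every $x$. At almost every point of infinite curvature and zero density, its values are dense in the plane.

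We turn to higher dimensions. Let $d\ge2$ and $d-1\le s<d$. For a measure $\mu$ in $\mathbb R^d$ put
$$
R_\e\mu(x)=\int_{|y-x|>\e}\frac{x-y}{|x-y|^{s+1}}\,d\mu(y),\qquad
\theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^s}.
$$
If $s=d-1$, let
$$
\beta^2_\mu(x,r)=\inf_H\frac1{r^s}\int_{B(x,r)}\frac{\dist(y,H)^2}{r^2}\,d\mu(y),
$$
where $H$ runs over all hyperplanes. If $s>d-1$, let $\beta_\mu^2=\theta_\mu$. The substitute for curvature is the potential of Jones and Wolff type
$$
J_\e(x)=\int_\e^1 j_\mu(x,r)\frac{dr}r,\qquad j_\mu=\beta_\mu^2\,\theta_\mu.
$$
The counterparts of \eqref{MV} are now two-sided inequalities. Their deep halves are due to D\k{a}browski and Tolsa \cite{DT} for $s=d-1$, and to Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} for $s>d-1$. We deduce a pointwise version.

\begin{theor}\label{t4}
(a) Let $\mu$ be a finite positive measure with compact support in $\mathbb R^d$. At $\mu$-almost every $x$ where $\sup_r\theta_\mu(x,r)<\infty$ and $J_\e(x)\to\infty$, one has
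$$
\limsup_{\e\to0}\frac{|R_\e\mu(x)|}{\sqrt{J_\e(x)\ln\ln J_\e(x)}}\le C,\qquad
\limsup_{\e\to0}\frac{|R_\e\mu(x)|}{\sqrt{J_\e(x)}}\ge\frac1C,
$$
where $C$ depends only on $d$ and $s$.

(b) For $d=3$ and $s=2$ there is an Ahlfors regular measure $\mu$ such that $J_\e(x)\to\infty$ and $|R_\e\mu(x)|=O(\sqrt{J_\e(x)})$ at $\mu$-almost every $x$.
\end{theor}

So the lower half of the Law of the Iterated Logarithm, which holds in the plane by Theorem \ref{t1}, fails in $\mathbb R^3$.

We model the singular integral by a martingale and the geometric potential by its quadratic variation. This scheme, followed by an exponential inequality and the Borel--Cantelli lemma, has been used for Bloch functions, harmonic functions and divided differences in \cite{Mak,CWW,BKM,N}. Our martingale is defined by the formula of \cite{CDMV} (see also \cite{MaV}), taken along the doubling cubes of David and Mattila \cite{DM}. The main step is Lemma \ref{key}, a version of \eqref{MV} which holds up to any bounded stopping time and in each direction separately. Lemma \ref{comp} converts such estimates in the mean into pointwise ones.

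Section 2 collects the probabilistic tools and Section 3 constructs the martingale. Theorems \ref{t1} and \ref{t2} are proved in Section 4, Theorem \ref{t3} in Section 5 and Theorem \ref{t4} in Section 6. Section 7 lists some questions.

\section{Martingale Estimates}

We work on a probability space with a filtration $(\cF_n)$, where $\cF_0$ is trivial, and write $\E_n$ for conditional expectation given $\cF_n$. All sequences are adapted and each of their terms is bounded. For a scalar or vector martingale $X$, put
$$
\qv X_n=\sum_{k<n}\E_k|X_{k+1}-X_k|^2.
$$
Let $L(t)=\ln\ln(t+e^e)$. In almost sure statements, $O(1)$ is a quantity which is bounded in $n$, with a bound that may depend on the point.

\begin{lemma}\label{lil}
Let $X$ be a real martingale with $|X_{n+1}-X_n|\le a_n$, where $a_n\ge1$ is nondecreasing.
\begin{enumerate}
\item[(a)] Let $L_n=L(\qv X_n+a_n)$. Almost surely,
$|X_n|\le C\big(\sqrt{\qv X_nL_n}+a_nL_n\big)+O(1)$, where $C$ is absolute.
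\item[(b)] Almost surely on the set where $\qv X_n\to\infty$ and $a_n^2L(\qv X_n)/\qv X_n\to0$, one has $\limsup X_n/\sqrt{2\qv X_nL(\qv X_n)}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $X_0=0$.

(a) Freedman's inequality \cite{F} says that, if the increments are bounded by a constant $a$, the probability that $|X_n|\ge t$ and $\qv X_n\le v$ for some $n$ is at most $2\exp(-t^2/(2v+2at))$. For integers $j,k\ge0$, stop $X$ when first $a_n>2^k$ and take
$$
v=2^j,\quad a=2^k,\quad\lambda=\ln(j+k+2),\quad t=12(\sqrt{v\lambda}+a\lambda).
$$
The probability is at most $2(j+k+2)^{-3}$, so almost surely only finitely many of these events occur. For each $n$ use the least $j,k$ with $\qv X_n\le2^j$ and $a_n\le2^k$. This gives (a) if $j+k\to\infty$. Otherwise $\qv X_\infty<\infty$, and $X$ converges almost surely on that set.

(b) When the set has probability one, this is Stout's theorem \cite{S}. To localize it, put $g(t)=\sqrt{(t+1)/L(t+1)}$, an increasing function. By Egorov's theorem it suffices to consider a set $F$ on which $\qv X_n\to\infty$ uniformly and $\kappa_n=\sup_Fa_n/g(\qv X_n)\to0$. Choose numbers $w_n\uparrow\infty$ with $w_0=0$, $w_{n+1}-w_n\le1$ and $w_n=o(\inf_F\qv X_n)$. Adjoin independent random signs $\epsilon_n$, and define $X'_0=0$ and
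$$
X'_{n+1}-X'_n=\mathbf 1_{\{a_n\le\kappa_ng(\qv{X'}_n)\}}(X_{n+1}-X_n)+\epsilon_{n+1}\sqrt{w_{n+1}-w_n}.
$$
Then $\qv{X'}_n\ge w_n$ and the increments are at most $\kappa_ng(\qv{X'}_n)+1$. So Stout's theorem applies to $X'$. On $F$, induction shows that all the indicators equal one and $\qv{X'}_n=\qv X_n+w_n$. Hence $X'_n-X_n=O(\sqrt{w_nL(w_n)})$ almost surely on $F$, by Kolmogorov's law, and (b) follows.
\end{proof}

The next lemma compares two increasing sequences pointwise.

\begin{lemma}\label{comp}
Let $U_n,V_n\ge0$ and $b_n\ge1$ be nondecreasing, with $U_{n+1}-U_n\le b_n$, $V_{n+1}-V_n\le b_n$ and $b_{n+1}\le Db_n$ for a constant $D$. Assume that
$$
\E_n[U_\tau-U_n]\le\E_n[V_\tau-V_n+b_\tau]
$$
for every $n$ and every bounded stopping time $\tau\ge n$. Then for each $\delta>0$, almost surely,
$$
U_n\le(1+\delta)V_n+C(\delta,D)\,b_nL(b_n)+O(1).
$$
\end{lemma}

\begin{proof}
Assume $U_0=V_0=0$. Fix $k\ge2$ with $2^k\ge b_0$, put $b=D2^k$, and stop $U$ and $V$ when first $b_n>2^k$. The stopped sequences satisfy the hypotheses with the constant $b$ in place of $b_n$. For these sequences let
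$$
G_n=\operatorname*{ess\,sup}_{\tau\ge n}\E_n\big[(U_\tau-U_n)-(V_\tau-V_n)\big],
$$
where $\tau$ runs over bounded stopping times. Then $0\le G_n\le b$. Write $u=U_{n+1}-U_n$ and $v=V_{n+1}-V_n$. The family defining $G_{n+1}$ is closed under maxima, so monotone convergence gives
\begin{equation}\label{snell}
\E_n[G_{n+1}+u-v]\le G_n.
\end{equation}
Fix $0<\eta<1$ with $(1+\eta)/(1-\eta)\le1+\delta$. Let $\lambda=\eta/(10b)$ and $t=\lambda(u-v)-\eta\lambda(u+v)$. Then $|t|\le\eta/5$ and $|t|\le2\lambda(u+v)$. Hence
$$
(1+\lambda G_{n+1})e^t\le1+\lambda G_{n+1}+t+t^2+2\lambda b|t|\le1+\lambda(G_{n+1}+u-v).
$$
By \eqref{snell}, the sequence
$$
(1+\lambda G_n)\exp\big(\lambda(1-\eta)U_n-\lambda(1+\eta)V_n\big)
$$
is a positive supermartingale with initial value at most $2$. It ever exceeds $k^2$ with probability at most $2/k^2$. So almost surely there is $k_0$ such that the original sequences satisfy
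$$
(1-\eta)U_n\le(1+\eta)V_n+20D\eta^{-1}2^k\ln k
$$
whenever $k\ge k_0$ and $b_n\le2^k$. For each $n$, take the least such $k$.
\end{proof}

For vector martingales we shall need a weaker lower bound.

\begin{lemma}\label{vec}
Let $M$ be a martingale in $\mathbb R^d$ whose increments are bounded by a constant $a$. Then $\limsup|M_n|^2/\qv M_n\ge1/2$ almost surely on $\{\qv M_\infty=\infty\}$.
\end{lemma}

\begin{proof}
Let $F_m$ be the set where $\qv M_\infty=\infty$ and $|M_n|^2\le\qv M_n/2$ for all $n\ge m$. Fix $k\ge m$ and $t>2\|M_k\|_\infty^2$. Let $\tau\le\infty$ be the first $n\ge k$ with $|M_n|^2>t/2$. Optional stopping gives
$$
\E_k\qv M_\tau\le\qv M_k+(\sqrt{t/2}+a)^2.
$$
On $F_m$ we have $\qv M_\tau>t$. Letting $t\to\infty$ we get $\mathbb P(F_m\mid\cF_k)\le1/2$ for all $k\ge m$. By L\'evy's zero-one law, $F_m$ is null.
\end{proof}

\section{The Martingale of a Singular Integral}

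In this Section $\mu$ is a finite measure with compact support $E\subset\mathbb R^d$, and we treat two cases at once.
\begin{enumerate}
\item[(C)] $d=2$, $s=1$, $K(x)=1/x$, and $\mu$ is arbitrary.
\item[(R)] $d-1\le s<d$, $K(x)=x/|x|^{s+1}$, and $\mu(B(x,r))\le r^s$ for all balls.
\end{enumerate}
We write $T_\e\mu(x)=\int_{|y-x|>\e}K(x-y)\,d\mu(y)$. Constants, including those implicit in $\approx$, depend only on $d$ and $s$ unless otherwise indicated.

We use the lattice of David and Mattila \cite[Theorem 3.2, Lemmas 5.28 and 5.31]{DM}, in the form given in \cite[Section 2]{DT}. There are constants $C_0>1$ and $A>5000C_0$, and nested Borel partitions $\mathcal D_k$, $k\ge0$, of $E$, whose elements are called cubes. A cube $Q\in\mathcal D_k$ has size $\ell(Q)=A^{-k}$. It comes with a ball $B(Q)$, of center $x_Q\in E$ and radius between $\ell(Q)$ and $C_0\ell(Q)$, such that
$$
E\cap B(Q)\subset Q\subset28B(Q).
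$$
Put $Q^*=100B(Q)$, and note that $P^*\subset Q^*$ if $P$ is a descendant of $Q$. The cube $Q$ is \emph{doubling} if $\mu(Q^*)\le C_0\mu(B(Q))$. Let $\delta_Q(x)=\dist(x,E\setminus Q)$ if $x\in Q$, and $\delta_Q(x)=\dist(x,Q)$ otherwise. The lattice has the following properties.
\begin{enumerate}
\item[(L1)] If $Q$ is doubling and $0<t\le1$, then $\mu\{\delta_Q<t\ell(Q)\}\le Ct^{9/10}\mu(Q)$.
\item[(L2)] Almost every point lies in doubling cubes of arbitrarily small size.
\item[(L3)] If $P$ is a descendant of $Q$ and no cube strictly between them is doubling, then $\mu(P^*)\le C(\ell(P)/\ell(Q))^{10d}\mu(Q^*)$.
\end{enumerate}

Let $Q_0(x)\supset Q_1(x)\supset\cdots$ be the doubling cubes containing $x$. There are countably many choices for $Q_0(x)$. We fix one and use it as probability space, with normalized measure $\mu$. The cubes $Q_n(x)$ generate $\cF_n$. Consider the smoothed density
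\begin{equation}\label{pois}
p(x,r)=\int\frac{r^{1/2}\,d\mu(y)}{(r+|x-y|)^{s+1/2}}
\approx\int_r^\infty\theta_\mu(x,t)\Big(\frac rt\Big)^{1/2}\frac{dt}t.
\end{equation}
In case (C) put $p(Q)=p(x_Q,\ell(Q))$, which is comparable to $p(x,\ell(Q))$ for all $x\in Q$. In case (R), where $p(x,r)\le C$, put $p(Q)=1$. We write $\ell_n=\ell(Q_n(x))$ and $p_n=p(Q_n(x))$.

\begin{lemma}\label{dens}
If $\ell_{n+1}\le r\le\ell_n$, then $p(x,r)\le C(r/\ell_n)^{1/2}p_n$. Consequently $p_{n+1}\le Cp_n$ and
\begin{equation}\label{gap}
\int_{Q_n(x)^*\setminus B(x,\ell_{n+1})}\frac{d\mu(y)}{|x-y|^s}\le Cp_n.
\end{equation}
\end{lemma}

\begin{proof}
For $\ell_{n+1}\le t\le\ell_n$, let $S$ be the cube containing $x$ with $\ell(S)/A<t\le\ell(S)$. Then $B(x,t)\subset S^*$, and (L3) gives $\theta_\mu(x,t)\le C(t/\ell_n)p_n$. Inserting this in \eqref{pois} proves the first assertion. Adding over dyadic annuli proves \eqref{gap}.
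\end{proof}

We next control the interaction across the boundary of a cube. In case (C) this needs no growth condition.

\begin{lemma}\label{bdry}
Let $Q$ be doubling. Then
\begin{equation}\label{in}
\int_Q\Big(\int_{Q^*\setminus Q}\frac{d\mu(y)}{|x-y|^s}\Big)^2d\mu(x)\le Cp(Q)^2\mu(Q).
\end{equation}
In case (C) one also has
\begin{equation}\label{out}
\int_{Q^c}\Big(\int_Q\frac{d\mu(y)}{|x-y|}\Big)^2d\mu(x)\le Cp(Q)^2\mu(Q).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$ and $h_Q=1+\ln^+(\ell/\delta_Q)$. By (L1) and doubling,
\begin{equation}\label{log}
\int_{Q^*}h_Q^3\,d\mu\le C\mu(Q).
\end{equation}
In case (R) the inner integral in \eqref{in} is at most $Ch_Q(x)$, which is enough.

In case (C), put $N_0=Q^*$ and $N_j=\{\delta_Q<2^{-j}\ell\}$ for $j\ge1$. If one of $x,y$ is in $Q$ and the other in $Q^*\setminus Q$, then
$$
\frac1{|x-y|}\le\frac C\ell\sum_{j\ge0}2^j\mathbf 1_{N_j}(x)\mathbf 1_{N_j}(y).
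$$
By Minkowski's inequality and (L1), the left side of \eqref{in} and the part of \eqref{out} with $x\in Q^*$ are at most
$$
\Big(\frac C\ell\sum_{j\ge0}2^j\mu(N_j)^{3/2}\Big)^2\le\frac{C\mu(Q)^3}{\ell^2}\le Cp(Q)^2\mu(Q).
$$
The series converges because $\frac32\cdot\frac9{10}>1$. The part of \eqref{out} with $x\notin Q^*$ is at most $C\mu(Q)^2p(Q)/\ell\le Cp(Q)^2\mu(Q)$.
\end{proof}

For a doubling cube $Q$ and almost every $x\in Q$, define
$$
T_Q(x)=\int_{Q^c}K(x-y)\,d\mu(y),\qquad M_Q=\frac1{\mu(Q)}\int_QT_Q\,d\mu,
$$
and put $M_n(x)=M_{Q_n(x)}$.

\begin{lemma}\label{mart}
The sequence $M$ is a martingale with $|M_{n+1}-M_n|\le Cp_n$, and
\begin{align}
|M_n(x)-T_\e\mu(x)|&\le Cp_n,\qquad\ell_{n+1}\le\e\le\ell_n,\label{close}\\
\int_Q|T_Q-M_Q|^2\,d\mu&\le Cp(Q)^2\mu(Q),\qquad Q\text{ doubling}.\label{osc}
\end{align}
\end{lemma}

\begin{proof}
Let $z_Q=\int_{(Q^*)^c}K(x_Q-y)\,d\mu(y)$. For $x\in Q$, the smoothness of $K$ shows that $\int_{(Q^*)^c}K(x-y)\,d\mu(y)$ is within $Cp(Q)$ of $z_Q$. Hence so is $T_{\ell(Q)}\mu(x)$. By \eqref{in}, $\int_Q|T_Q-z_Q|^2d\mu\le Cp(Q)^2\mu(Q)$. This gives \eqref{osc} and $|M_Q-z_Q|\le Cp(Q)$. Now \eqref{close} and the bound for the increments follow from Lemma \ref{dens}.

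Let $P,P'$ run over the cubes of $\cF_{n+1}$ contained in a cube $Q$ of $\cF_n$. Then
$$
\sum_P\mu(P)M_P-\mu(Q)M_Q=\sum_{P\ne P'}\int_P\int_{P'}K(x-y)\,d\mu(y)\,d\mu(x).
$$
The right side converges absolutely by \eqref{gap} and \eqref{in}, and it vanishes because $K$ is odd.
\end{proof}

We fix some notation for Sections 4 and 6. Let $Q$ be a cube of $\cF_n$ and let $\tau\ge n$ be a bounded stopping time. The cubes $P(x)=Q_{\tau(x)}(x)$ form a countable partition $\cS$ of $Q$, up to a null set. Put
$$
f(x)=\int_{Q\setminus P(x)}K(x-y)\,d\mu(y),\qquad
\mathcal E=p(Q)^2\mu(Q)+\sum_{P\in\cS}p(P)^2\mu(P).
$$
Since $\tau$ is bounded, \eqref{gap} and \eqref{in} show that the same integral with $|K|$ in place of $K$ is in $L^2(Q,\mu)$. This justifies the uses of Fubini's theorem below. As $f=T_P-T_Q$ on $P$, estimate \eqref{osc} gives
\begin{equation}\label{fM}
\int_Q|f-(M_\tau-M_n)|^2\,d\mu\le C\mathcal E.
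\end{equation}

\section{The Law of the Iterated Logarithm}

In this Section and the next one we are in case (C). A chord is not longer than a diameter, so
\begin{equation}\label{chord}
c(x,y,z)\le\frac2{\max(|x-y|,|x-z|)},\qquad c(x,y,z)^2\le\frac4{|x-y||x-z|}.
\end{equation}
For a doubling cube $Q$ and $x\in Q$, let $v_Q(x)$ and $w_Q(x)$ be the integrals of $c(x,y,z)^2\,d\mu(y)\,d\mu(z)$ over $y,z\notin Q$ and over $y,z\notin Q^*$, respectively. Put $V_Q=\inf_Qw_Q$ and $V_n(x)=V_{Q_n(x)}$. The sequence $V_n$ is adapted and nondecreasing.

\begin{lemma}\label{curv}
One has $V_{n+1}-V_n\le Cp_n^2$, and
\begin{align}
|V_n(x)-c_\e^2(x)|&\le Cp_n^2,\qquad\ell_{n+1}\le\e\le\ell_n,\label{Vclose}\\
\int_Q|v_Q-V_Q|\,d\mu&\le Cp(Q)^2\mu(Q),\qquad Q\text{ doubling}.\label{Vosc}
\end{align}
\end{lemma}

\begin{proof}
Write $a=|x-y|$ and $b=|x-z|$. Then $c(x,y,z)=2h/(ab)$, where $h$ is the distance from $x$ to the line through $y$ and $z$. Hence $|\nabla_xc|\le6/(ab)$ and, by \eqref{chord}, $|\nabla_xc^2|\le C(ab)^{-3/2}$. So the oscillation of $w_Q$ on $Q$ is at most
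$$
C\ell(Q)\Big(\int_{(Q^*)^c}\frac{d\mu(y)}{|y-x_Q|^{3/2}}\Big)^2\le Cp(Q)^2.
$$
For $x\in Q$, the integral of $c^2$ over $y\in Q^*$ and $|z-x|>\ell(Q)$ is at most $C\mu(Q^*)p(Q)/\ell(Q)\le Cp(Q)^2$, by \eqref{chord}. This proves \eqref{Vclose} for $\e=\ell_n$. It also proves \eqref{Vosc}, because the remaining pairs $y,z\in Q^*\setminus Q$ are controlled by \eqref{chord} and \eqref{in}. In the same way, $c_r^2(x)-c_{2r}^2(x)\le Cp(x,r)^2$. Adding over dyadic values of $r$ and using Lemma \ref{dens}, we obtain \eqref{Vclose} in general and the bound for the increments.
\end{proof}

For distinct complex numbers $z_1,z_2,z_3$, summing over the six permutations $(i,j,k)$ gives
\begin{equation}\label{perm}
\sum\frac1{(z_i-z_j)\overline{(z_i-z_k)}}=c(z_1,z_2,z_3)^2,\qquad
\sum\frac1{(z_i-z_j)(z_i-z_k)}=0.
\end{equation}
The first identity is Melnikov's \cite{Me}. The second says that a second divided difference of a constant vanishes. Together they show that the real part of the Cauchy kernel carries half of the curvature, a fact used in \cite{CMPT}. For us they imply that $M$ has nearly the same variance in all directions.

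\begin{lemma}\label{key}
Let $\tau\ge n$ be a bounded stopping time. Put $\xi=M_\tau-M_n$ and $\gamma=(\E_n[p_n^2+p_\tau^2])^{1/2}$. Then for every $\omega\in\mathbb C$ with $|\omega|=1$,
\begin{equation}\label{k1}
\Big|\big(\E_n[(\re\bar\omega\xi)^2]\big)^{1/2}-\big(\tfrac1{12}\E_n[V_\tau-V_n]\big)^{1/2}\Big|\le C\gamma.
\end{equation}
Moreover,
\begin{equation}\label{k2}
|\E_n[\xi^2]|\le C\gamma\big(\gamma+(\E_n|\xi|^2)^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a cube $Q$ of $\cF_n$, so that $\mathcal E=\gamma^2\mu(Q)$. Let $\Delta$ be the set of triples whose points lie in three different cubes of $\cS$, and let $I=\iiint_\Delta c^2\,d\mu\,d\mu\,d\mu$.

Write $\int_Q|f|^2d\mu$ and $\int_Qf^2d\mu$ as integrals over the triples with $x\in Q$ and $y,z\in Q\setminus P(x)$. The triples in which $y$ and $z$ lie in the same cube of $\cS$ contribute at most $C\mathcal E$, by \eqref{out} applied to each of these cubes. The other triples form $\Delta$, which is invariant under permutations. So \eqref{perm} gives
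\begin{equation}\label{sym}
\Big|\int_Q|f|^2\,d\mu-\frac I6\Big|+\Big|\int_Qf^2\,d\mu\Big|\le C\mathcal E.
\end{equation}

Next, $\sum_{P\in\cS}\int_P(v_P-v_Q)\,d\mu$ is the integral of $c^2$ over the triples with $x\in Q$, $y,z\notin P(x)$, and at least one of $y,z$ in $Q$. If such a triple is not in $\Delta$, there is a cube in $\cS\cup\{Q\}$ which contains exactly two of its points. By the symmetry of $c$, \eqref{chord} and \eqref{out}, these triples contribute at most $C\mathcal E$. Using \eqref{Vosc} we get
$$
\Big|\int_Q(V_\tau-V_n)\,d\mu-I\Big|\le C\mathcal E.
$$
Since $2(\re\bar\omega f)^2=|f|^2+\re(\bar\omega^2f^2)$, it follows that
$$
\Big|\int_Q(\re\bar\omega f)^2\,d\mu-\frac1{12}\int_Q(V_\tau-V_n)\,d\mu\Big|\le C\mathcal E.
$$
Taking square roots and using \eqref{fM} we obtain \eqref{k1}. Estimate \eqref{k2} follows from \eqref{sym}, \eqref{fM} and Schwarz's inequality.
\end{proof}

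Let $X^\omega=\re(\bar\omega M)$ and $a_n=C(1+\max_{k\le n}p_k)$, with $C$ so large that $a_n\ge1$ bounds the increments of $M$. Then $a_{n+1}\le Ca_n$ and, by \eqref{pois},
\begin{equation}\label{aTheta}
a_n\le C(1+\Theta_\e(x)),\qquad\e\le\ell_n.
\end{equation}
Recall that $\E_n[(X^\omega_\tau-X^\omega_n)^2]=\E_n[\qv{X^\omega}_\tau-\qv{X^\omega}_n]$. Given $\delta>0$, square \eqref{k1} and apply Lemma \ref{comp}, with $b_n=C(\delta)a_n^2$, to the pairs
$$
\big(\qv{X^\omega},\,(1+\delta)V/12\big)\quad\text{and}\quad\big(V/12,\,(1+\delta)\qv{X^\omega}\big).
$$
After renaming $\delta$, we find that for each $\omega$ and each $\delta>0$, almost surely,
\begin{equation}\label{var}
\big|\qv{X^\omega}_n-V_n/12\big|\le\delta V_n+C(\delta)a_n^2L(a_n)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $F$ be the set where $c^2(x)=\infty$ and \eqref{kol} holds. On $F$, estimates \eqref{Vclose} and \eqref{aTheta} give $V_n\to\infty$ and $a_n^2L(V_n)/V_n\to0$. So, by \eqref{close} and \eqref{Vclose}, it suffices to show that the limit points of $M_n/\sqrt{V_nL(V_n)/6}$ form the closed unit disc. By \eqref{var}, for each $\omega$ we have $\qv{X^\omega}_n/V_n\to1/12$ almost surely on $F$.

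We use the classical device of adding one dimension. Adjoin independent random signs $\epsilon_k$ and put
$$
Z_n=\sum_{k<n}\epsilon_{k+1}\big(\qv{X^1}_{k+1}-\qv{X^1}_k\big)^{1/2},\qquad
W_n=\frac{(M_n,Z_n)}{\sqrt{V_nL(V_n)/6}}\in\mathbb R^3.
$$
If $e=(\alpha\omega,\alpha')$ is a unit vector, with $\alpha,\alpha'$ real, the martingale $\alpha X^\omega+\alpha'Z$ has quadratic variation $\alpha^2\qv{X^\omega}_n+\alpha'^2\qv{X^1}_n\sim V_n/12$. By Lemma \ref{lil}(b), almost surely on $F$ we have $\limsup e\cdot W_n=1$ for all $e$ in a countable dense subset of the sphere. Using finite nets in this subset we get $\limsup|W_n|=1$. It follows that every unit vector is a limit point of $W_n$. So the set of limit points lies in the closed unit ball and contains the sphere. Its projection onto $\mathbb C$ is the closed unit disc. Fubini's theorem removes the auxiliary signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
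Let $\ell_{n+1}\le\e\le\ell_n$. By \eqref{var} with $\delta=1$ and \eqref{Vclose},
$$
\qv{X^\omega}_n\le2c_\e^2(x)+Ca_n^2L(a_n)+O(1).
$$
Apply Lemma \ref{lil}(a) with $\omega=1$ and $\omega=i$, and then \eqref{close} and \eqref{aTheta}. For small $\e$ this gives
$$
|\cC_\e\mu(x)|\le C\big(\sqrt{c_\e^2\Lambda_\e}+\Theta_\e\Lambda_\e\big)+O(\Lambda_\e).
$$
The last term is negligible when $c_\e^2+\Theta_\e\to\infty$.
\end{proof}

\section{Recurrence}

We apply a superharmonic function to $M$, observed in steps which are long enough for the error in \eqref{k2} to be negligible.

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $w\in\mathbb C$, $\eta>0$ and an integer $m$. Let $T$ be the first $n\ge m$ with $p_n>\eta$. We claim that there is an absolute constant $\rho_0$ such that, almost surely on
$$
F=\{T=\infty,\ V_n\to\infty\},
$$
one has $|M_n-w|\le\rho_0\eta$ for some $n\ge m$. By \eqref{pois}, $\limsup p_n\le C\theta^*(x)$. So the theorem follows from \eqref{close}, \eqref{Vclose} and the claim, used for all $m$, all rational $\eta$ and a countable dense set of $w$.

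Multiplying $\mu$ by a constant, we may assume $\eta=1$. If $T>m$, then $p_n\le C$ for $m\le n\le T$. Put $\sigma_0=m$. While $\sigma_k$ is finite, put $Y_k=M_{\sigma_k}-w$ and let $\sigma_{k+1}$ be the first $n>\sigma_k$ with $|M_n-M_{\sigma_k}|\ge|Y_k|^{1/2}$. Say that step $k$ is \emph{alive} if $\sigma_j<T$ and $|Y_j|>\rho_0$ for all $j\le k$. Let $\varphi(z)=\sqrt{\ln|z|}$. Put $\Phi_k=\varphi(Y_k)$ if step $k$ is alive, and $\Phi_k=0$ otherwise.

We show that $\Phi_k$ is a supermartingale if $\rho_0$ is large. Condition on $\cF_{\sigma_k}$, with step $k$ alive, and write $\rho=|Y_k|$. Let $\xi$ be the limit of the bounded martingale $M_{n\wedge\sigma_{k+1}\wedge T}-M_{\sigma_k}$, $n\ge\sigma_k$, and let $u^2=\E|\xi|^2$. Then $\E\xi=0$ and $|\xi|\le2\sqrt\rho\le\rho/2$. Passing to the limit in \eqref{k2} gives $|\E[\xi^2]|\le C(1+u)$.

If $\mathbb P(\sigma_{k+1}<T)<1/2$, then $\E\Phi_{k+1}\le\varphi(2\rho)/2\le\Phi_k$. Otherwise $u^2\ge\rho/2$. We have
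$$
\partial\bar\partial\varphi(Y_k)=-\frac1{16\rho^2(\ln\rho)^{3/2}},
$$
and in $B(Y_k,\rho/2)$ the derivatives of $\varphi$ of orders two and three are at most $C\rho^{-2}$ and $C\rho^{-3}$. Taylor's formula gives
$$
\E\varphi(Y_k+\xi)-\varphi(Y_k)\le-\frac{u^2}{16\rho^2(\ln\rho)^{3/2}}+\frac{C(1+u)}{\rho^2}+\frac{Cu^2}{\rho^{5/2}}\le0.
$$
Since $\Phi_{k+1}\le\varphi(Y_k+\xi)$, again $\E\Phi_{k+1}\le\Phi_k$.

A nonnegative supermartingale is almost surely bounded. Hence $M$ is bounded almost surely on the set where all steps are alive. It is also bounded if some $\sigma_k$ is infinite. But on $F$ the sequence $a_n$ is bounded, so $M$ is almost surely unbounded there, by \eqref{var} and Lemma \ref{lil}(b). The only possibility left on $F$ is that $|Y_k|\le\rho_0$ for some $k$. This proves the claim.
\end{proof}

\section{Several Variables}

We use the following known result. Let $\nu$ be a compactly supported measure in $\mathbb R^d$ which has bounded density with respect to Lebesgue measure and satisfies $\nu(B(x,r))\le C_1r^s$ for all balls. Let $R\nu=K*\nu$. Then
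\begin{equation}\label{energy}
\int|R\nu|^2\,d\nu+\nu(\mathbb R^d)\approx\int\!\!\int_0^\infty j_\nu(x,r)\frac{dr}r\,d\nu(x)+\nu(\mathbb R^d),
\end{equation}
with constants depending only on $d$, $s$ and $C_1$. For $s=d-1$ the two inequalities are \cite[Theorem 1.1]{DT} and its converse, proved in \cite{AT,G}. For $s>d-1$ they are \cite[Theorem 4.1]{JNRT} and its converse, for which see \cite{ENV}.

Assume first that we are in case (R). If $B(x,r)\subset B(x',r')$ and $r'\approx r$, then $j_\mu(x,r)\le Cj_\mu(x',r')$. Also $j_\mu\le\theta_\mu^2\le1$. In this Section, let $V_n(x)$ be the sum of $j_\mu(x_S,100C_0\ell(S))$ over $S=Q_n(x)$ and all its ancestors, doubling or not. This sequence is adapted and nondecreasing. The preceding remarks and Lemma \ref{dens} show that its increments are bounded and that, for $m\ge n$ and $\ell_{n+1}\le\e\le\ell_n$,
\begin{equation}\label{VJ}
1+V_m-V_n\approx1+\int_{\ell_m}^{\ell_n}j_\mu(x,r)\frac{dr}r,\qquad1+V_n\approx1+J_\e(x).
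\end{equation}

\begin{lemma}\label{rkey}
In case (R), every bounded stopping time $\tau\ge n$ satisfies
$$
1+\E_n|M_\tau-M_n|^2\approx1+\E_n[V_\tau-V_n].
$$
\end{lemma}

\begin{proof}
Let $Q$, $\cS$ and $f$ be as at the end of Section 3. As is usual in this subject (see for instance \cite{DT}), we replace $\mu$ by a smoother measure at the stopping scale. For $P\in\cS$ let $\lambda_P$ be normalized Lebesgue measure on $D_P=B(x_P,\ell(P)/4)$, and put $\nu=\sum_P\mu(P)\lambda_P$. For $P\ne P'$ we have $|x_P-x_{P'}|\ge\max(\ell(P),\ell(P'))$, and hence
\begin{equation}\label{sep}
\dist(D_P,D_{P'})\ge\tfrac12|x_P-x_{P'}|\ge\tfrac12\max(\ell(P),\ell(P')).
\end{equation}
The measure $\nu$ has bounded density, by (L3) and the boundedness of $\tau$. Also $\nu(B(z,r))\le Cr^s$. Indeed, among the cubes $P$ for which $D_P$ meets $B(z,r)$, those with $\ell(P)\le r$ lie in $B(z,Cr)$. There are boundedly many others, and each contributes at most $C\mu(P)(r/\ell(P))^d\le Cr^s$. So \eqref{energy} applies to $\nu$.

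The errors will be controlled by $\Psi=\sum_{P\in\cS}\psi_P$, where
$$
\psi_P(x)=\mathbf 1_{P^c}(x)\int_P\frac{\min(1,\ell(P)/|x-y|)}{|x-y|^s}\,d\mu(y).
$$
We claim that
\begin{equation}\label{Psi}
\int\Psi^2\,d\mu\le C\mu(Q).
\end{equation}
Let $g\ge0$ and let $\mathcal M$ be the centered maximal operator of $\mu$. The growth condition gives $\int_{(30B(P))^c}g\psi_P\,d\mu\le C\mu(P)\inf_P\mathcal Mg$. On $30B(P)$ we have $\psi_P\le Ch_P$. Every point of $P$ is the center of a ball which contains $30B(P)$ and is contained in $P^*$. So H\"older's inequality, \eqref{log} and doubling give
$$
\int g\psi_P\,d\mu\le C\mu(P)\inf_P\big(\mathcal M(g^{3/2})\big)^{2/3}.
$$
Add over $P$ and use that $\mathcal M$ is bounded on $L^{4/3}(\mu)$. Then \eqref{Psi} follows by duality.

We first compare the singular integrals. Let $x\in P$, $\tilde x\in D_P$, $y\in P'$ and $\tilde y\in D_{P'}$, with $P\ne P'$. By \eqref{sep}, $|x-y|\le C|\tilde x-\tilde y|$. The size and smoothness of $K$ then give
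$$
|K(x-y)-K(\tilde x-\tilde y)|\le\frac C{|x-y|^s}\min\Big(1,\frac{\ell(P)+\ell(P')}{|x-y|}\Big).
$$
The ball $D_P$ contributes at most $C$ to $R\nu(\tilde x)$. Hence $|f(x)-R\nu(\tilde x)|\le C(\Psi(x)+h_P(x))$. Integrate the square against $\sum_P\mu|_P\times\lambda_P$. By \eqref{fM}, \eqref{log} and \eqref{Psi},
\begin{equation}\label{r1}
\mu(Q)+\int_Q|M_\tau-M_n|^2\,d\mu\approx\mu(Q)+\int|R\nu|^2\,d\nu.
\end{equation}

We now compare the potentials. Put $\ell(y)=\ell(P(y))$ for $y\in Q$, and $\ell(y)=\infty$ otherwise. For a large constant $C_2$ let
$$
e(x,r)=\frac1{r^s}\int_{B(x,C_2r)}\min(1,\ell(y)/r)\,d\mu(y).
$$
Fix $x\in P$, $\tilde x\in D_P$ and $\ell(P)\le r\le\ell(Q)$. Pair each $y\in Q$ with a point $\tilde y$ distributed according to $\lambda_{P(y)}$, so that $|y-\tilde y|\le C\ell(y)$. If $\tilde y\in B(\tilde x,r)$, then $\ell(y)\le2r$ by \eqref{sep}, and so $y\in B(x,C_2r)$. If $y\in B(x,r)$ and $\ell(y)\le r$, then $\tilde y\in B(\tilde x,C_2r)$. The remaining points of $B(x,r)$ have mass at most $r^se(x,r)$. In the definition of $\beta$ it is enough to use hyperplanes meeting the ball. Therefore
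$$
\beta^2_\nu(\tilde x,r)\le C\beta^2_\mu(x,C_2r)+Ce(x,r),\qquad
\beta^2_\mu(x,r)\le C\beta^2_\nu(\tilde x,C_2r)+Ce(x,r).
$$
The same inequalities hold with $\theta$ in place of $\beta^2$. All these quantities are bounded, so they also hold for $j$. Separating the cases $y\in P$, $y\in Q\setminus P$ and $y\notin Q$, we get
$$
\int_{\ell(P)}^{\ell(Q)}e(x,r)\frac{dr}r\le C(1+\Psi(x)+h_Q(x)).
$$
The right side has integral at most $C\mu(Q)$ over $Q$. Finally, $\theta_\nu(\tilde x,r)\le C(r/\ell(P))^{d-s}$ for $r\le\ell(P)$, and $\theta_\nu(\tilde x,r)\le C(\ell(Q)/r)^s$ for $r\ge\ell(Q)$. So these two ranges contribute at most $C$ to $\int j_\nu(\tilde x,r)\,dr/r$. Using \eqref{VJ} we conclude that
$$
\mu(Q)+\int_Q(V_\tau-V_n)\,d\mu\approx\mu(Q)+\int\!\!\int_0^\infty j_\nu(\tilde x,r)\frac{dr}r\,d\nu(\tilde x).
$$
Together with \eqref{energy} and \eqref{r1}, this proves the lemma.
\end{proof}

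\begin{proof}[Proof of Theorem \ref{t4}]
(a) In case (R), Lemma \ref{rkey} and Lemma \ref{comp}, with constant $b_n$, give almost surely
$$
\qv M_n\le CV_n+O(1),\qquad V_n\le C\qv M_n+O(1).
$$
In view of \eqref{close} and \eqref{VJ}, the upper bound follows from Lemma \ref{lil}(a) applied to the coordinates of $M$, and the lower bound from Lemma \ref{vec}. The statement is invariant under multiplication of $\mu$ by a constant. So it holds whenever $\theta_\mu$ is uniformly bounded.

In general, it suffices to consider points of a compact set $F$ such that $\theta_\mu(x,r)\le N$ for all $x\in F$ and $r>0$. Put $\rho(y)=\dist(y,F)$. Let $\tilde\mu$ be the distribution of $\tilde y=y+\rho(y)u/2$, where $y$ has distribution $\mu$ and $u$ is uniform in the unit ball. Then $\tilde\mu\ge\mu|_F$, and for $x\in F$,
$$
\tfrac12|x-y|\le|x-\tilde y|\le\tfrac32|x-y|.
$$
This gives $\tilde\mu(B(z,r))\le CNr^s$ if $\rho(z)\le4r$. If $\rho(z)>4r$, then $\tilde\mu(B(z,r))\le CN\rho(z)^s(r/\rho(z))^d\le CNr^s$. So the theorem holds for $\tilde\mu$.

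By Fubini's theorem, the Marcinkiewicz integral $m(x)=\int_{F^c}\rho(y)|x-y|^{-s-1}d\mu(y)$ satisfies $\int_Fm\,d\mu\le CN\mu(\mathbb R^d)$. Fix $x\in F$ with $m(x)<\infty$. Splitting at $|x-y|=2\e$ we get
$$
|R_\e\mu(x)-R_\e\tilde\mu(x)|\le C(m(x)+N).
$$
Also $\theta_{\tilde\mu}(x,r)\le C\theta_\mu(x,2r)$ and
$$
\beta^2_{\tilde\mu}(x,r)\le C\beta^2_\mu(x,2r)+\frac C{r^{s+2}}\int_{B(x,2r)}\rho^2\,d\mu.
$$
These two inequalities also hold with the subscripts $\mu$ and $\tilde\mu$ exchanged. The last term has integral at most $Cm(x)$ against $dr/r$. Hence the potentials $J_\e(x)$ of the two measures are comparable, with constants independent of $N$, up to an additive term bounded in $\e$. This proves (a).

(b) The idea is to make the measure look like a cylinder whose axis is parallel to the current value of the Riesz transform. Let $G_k\subset[0,1]^2$ be the $k$-th generation of the four-corner Cantor set, a union of $4^k$ squares of side $4^{-k}$. At stage $k$ we have Euclidean cubes of side $r_k$ and mass $r_k^2$. Each has a frame, one of whose axes is called vertical. Stage $1$ is the unit cube.

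Divide a cube of stage $k$ into $64$ equal cubes. In each of them place a scaled copy of $G_k\times[0,1]$, with the second factor vertical, and cut it into $16^k$ cubic cells. Each cell is replaced by a concentric cube of half its side, whose orientation is chosen below. These are the cubes of stage $k+1$. Thus $r_{k+1}=4^{-k}r_k/8$, and each cube has $(r_k/r_{k+1})^2$ children. For any orientation, the children lie inside their cells, at mutual distances at least $r_{k+1}/C$. For $x$ in a cube $P$ of stage $k$, with center $z_P$, put
$$
A_k(x)=\sum_{P'\ne P}r_k^2K(z_P-z_{P'}),
$$
where $P'$ runs over the cubes of stage $k$. This vector depends only on the centers. We orient $P$ so that $A_k$ is vertical.

The limit measure $\mu$ is Ahlfors regular of dimension $2$, because a ball centered on the support, of radius $r\in[r_{k+1},r_k]$, meets a number of cubes of stage $k+1$ comparable to $(r/r_{k+1})^2$. If $Cr_{k+1}\le r\le r_k$, this ball contains a cube of side comparable to $r$ whose eight corner cubes, of one quarter of its side, each have mass comparable to $r^2$. Every plane is at distance at least $r/C$ from one of these eight cubes. Hence $\beta_\mu(x,r)\ge1/C$ for such $r$. So, for large $k$,
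$$
J_\e(x)\ge k^2/C,\qquad r_{k+1}\le\e\le r_k.
$$
Regularity and separation give $|A_k-R_{r_k}\mu|\le C$, and $|A_k-R_\e\mu|\le Ck$ in this range of $\e$. It remains to show that $A_k=O(k)$ almost everywhere.

Let $\xi_k(x)$ be the part of the sum $A_{k+1}(x)$ which comes from the children of the cube $P$ of stage $k$ containing $x$. Then $|A_{k+1}-A_k-\xi_k|\le C$. Let $h$ be the distance from the center of the child containing $x$ to the horizontal faces of $P$, and put $\eta_k=1+\ln(r_k/h)$. The centers of the children form equally spaced identical horizontal layers. The vertical contributions to $\xi_k$ of the layers within distance $h$ cancel by symmetry, and the other layers contribute at most $C\eta_k$. As $A_k$ is vertical,
\begin{equation}\label{rec}
|A_{k+1}|^2\le|A_k|^2+C\eta_k|A_k|+C(1+|\xi_k|^2).
\end{equation}
The pairs $(\eta_k,|\xi_k|)$ are independent under $\mu$, since each depends only on the position of the child in the frame of its parent. Clearly $\E\eta_k^2\le C$. Also $\xi_k$ is within $C$ of $R_{r_{k+1}}\mu-R_{r_k}\mu$. By Lemma \ref{mart}, this difference is within $C$ of the increment of $M$ between two stopping times at most $Ck$ steps apart. (Here $\ell_0\ge1/C$, by (L3) and regularity.) Azuma's inequality gives $\E|\xi_k|^4\le Ck^2$. By Kolmogorov's strong law of large numbers, almost surely,
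$$
\sum_{i\le k}\eta_i=O(k),\qquad\sum_{i\le k}|\xi_i|^2=O(k^2).
$$
Adding \eqref{rec}, we see that $S_k=\max_{i\le k}|A_i|$ satisfies $S_k^2\le O(k)S_k+O(k^2)$. Hence $S_k=O(k)$.
\end{proof}

\section{Open Questions}

\noindent{\bf 1}. We have not shown that \eqref{kol} is the weakest possible condition in Theorem \ref{t1}. Nor do we know whether the term $\Theta_\e\Lambda_\e$ in Theorem \ref{t2} can be made smaller.

\medskip
\noindent{\bf 2}. Let $\mu$ be length measure on a purely unrectifiable set of finite length. Are the values $\cC_\e\mu(x)$ dense in the plane for almost every $x$? Theorem \ref{t3} only shows that they come within a bounded distance of every point.

\medskip
\noindent{\bf 3}. For $d-1<s<d$, Theorem \ref{t4} leaves a gap of a factor $\sqrt{\ln\ln J_\e}$. Does the lower half of the Law of the Iterated Logarithm hold when $d=2$ and $1<s<2$?

\end{document}
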